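\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\renewcommand{\P}{\mathbb P}
\newcommand{\Sec}{\mathbb{S}ec}
\newcommand{\SV}{SV^{\pmb n}_{\pmb d}}
\newcommand{\T}{\widehat T}
\DeclareMathOperator{\GL}{GL}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Notation}[Theorem]{Notation}
\numberwithin{equation}{section}

\begin{document}
\title{Non-secant defectivity of Segre-Veronese varieties via diagonals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\SV$ be a Segre-Veronese variety of total degree $d\geq 3$ whose smallest factor is $\P^{n_1}$. We give a short proof of the non-defectivity theorem of Araujo, Massarenti and Rischter for $\SV$, by placing the points on a diagonal. The argument also gives a bound of order $n_1^{d-2}$, independent of the other factors.
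\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Given a non-degenerate variety $X\subset\P^N$, the linear spans of $h$ points of $X$ sweep out a set whose closure is the \emph{$h$-secant variety} $\Sec_h(X)$. Counting parameters gives
$$
\dim\Sec_h(X)\leq\min\{h(\dim X+1)-1,\,N\},
$$
and $X$ is called \emph{$h$-defective} when the inequality is strict. We consider the Segre-Veronese variety $\SV$, that is, $\P^{n_1}\times\dots\times\P^{n_r}$ embedded by the forms of multidegree $(d_1,\dots,d_r)$. Its secant varieties govern decompositions of partially symmetric tensors.

The defective Veronese varieties were listed by Alexander and Hirschowitz \cite{AH95}. With two or more factors, no defectivity occurs if all the $d_i$ are at least $3$ (\cite{GO22}, \cite{ABGO24}). For arbitrary multidegrees of total degree at least $3$, Catalisano, Geramita and Gimigliano excluded it for $h\leq\min\{n_i\}+1$ \cite[Proposition 3.2]{CGG05}. Araujo, Massarenti and Rischter extended this range as follows.

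\begin{Theorem}[{\cite[Theorem 4.8]{AMR19}}]\label{main}
Let $n_1\leq\dots\leq n_r$ and $d_1,\dots,d_r$ be positive integers, and suppose that $d=d_1+\dots+d_r\geq3$. Consider the binary expansion
\begin{equation}\label{binary}
d-1=2^{\lambda_1}+\dots+2^{\lambda_s}+\epsilon,\qquad \lambda_1>\dots>\lambda_s\geq1,\quad\epsilon\in\{0,1\}.
\end{equation}
Then $\SV$ is not $h$-defective for
$$
h\leq H(n_1,d):=n_1\big((n_1+1)^{\lambda_1-1}+\dots+(n_1+1)^{\lambda_s-1}\big)+1.
$$
\end{Theorem}

The restatement in \cite[Theorem 1.1]{AMR19} has ``$(h+1)$-defective'' in place of ``$h$-defective''. This is a misprint: see Remark~\ref{misprint}.

The original proof computes osculating spaces, studies the projections from them, and controls their flat limits through determinants of binomial coefficients. It then applies a degeneration theorem from \cite{MR19}. Shorter arguments have since given bounds which are often much better, namely \cite[Theorem 1.1]{LMR22} and \cite[Theorem 4.8]{BC23}. However, neither bound contains Theorem~\ref{main}. For instance, in bidegree $(d-1,1)$ both drop below $1$ when $n_1$ is fixed and $n_2$ is large.

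In this paper we prove Theorem~\ref{main} by linear algebra. We put the $h$ points on a diagonal $\P^{n_1}\subset\P^{n_1}\times\dots\times\P^{n_r}$, which is embedded as a Veronese variety of degree $d$. Its equations have total degree at most $2$. Multiplying them by forms that separate the points shows that a linear relation among the tangent spaces can only involve directions along the diagonal. This removes $r$, the larger factors and the individual degrees $d_i$ from the problem. On the Veronese variety a dimension count is enough, and we obtain in Theorem~\ref{general} that $\SV$ is not $h$-defective for
$$
h\leq\min\left\{\binom{n_1+d-2}{n_1},\ \left\lceil\frac{1}{n_1+1}\binom{n_1+d}{n_1}-\frac{n_1}{2}\right\rceil\right\}.
$$
This is at least $H(n_1,d)$ unless $(n_1,d)$ is $(2,5)$ or $(2,9)$, and these two cases take a few lines each.

The dimension count, Proposition~\ref{count}, is not new. It is \AA dlandsvik's argument \cite[Proposition 2.1]{Ad88}, found independently in another setting by Nenashev \cite{Ne17}, in the equivariant form of Taveira Blomenhofer and Casarotti \cite[Section 3]{BC23}. We include its proof. Specializing points to a subvariety is the idea behind the Horace method \cite{AH95} and the induction of \cite{AOP09}. Our contribution is its use on the diagonal, Proposition~\ref{diagonal}, which we have not seen elsewhere. We do not use the Alexander-Hirschowitz theorem, or any other result on non-defectivity.

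Section~\ref{tangent} describes the tangent spaces and contains the dimension count. Section~\ref{diag} carries out the reduction to a diagonal. We prove Theorem~\ref{main} in Section~\ref{mainsec}, leaving two elementary inequalities for Section~\ref{numerics}.

\medskip

\noindent{\bf Notation and conventions.}
The base field is $\C$. A property holds for \emph{general} points if it holds on a dense Zariski open set. By $\P(W)$ we mean the space of lines in $W$.

\section{Tangent spaces of Segre-Veronese varieties}\label{tangent}

Here we express non-defectivity as a statement about polynomials, and give a numerical criterion for it.

\begin{Notation}\label{notation}
Set $X=\SV$, with $n_1\leq\dots\leq n_r$, and
$$
n=n_1,\qquad d=d_1+\dots+d_r,\qquad D=\dim X+1.
$$
We use the affine chart $\mathbb A=\C^{n_1}\times\dots\times\C^{n_r}$, with coordinates $x_{i,a}$ for $1\leq i\leq r$ and $1\leq a\leq n_i$. For $\pmb e=(e_1,\dots,e_r)$ with all $e_i\geq0$, let $R_{\pmb e}$ be the space of polynomials of degree at most $e_i$ in the $i$-th group of variables, for every $i$. Then $X\subset\P(W)$, where
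$$
W=R_{\pmb d}^{\,*},\qquad \dim W=\prod_{i=1}^r\binom{n_i+d_i}{n_i},
$$
and a point $p\in\mathbb A$ corresponds to evaluation at $p$. The space $W$ is a tensor product of symmetric powers, and hence an irreducible representation of $G=\prod_i\GL_{n_i+1}(\C)$. This group preserves $X$.

For $p\in X$, let $\T_p\subset W$ be the $D$-dimensional cone over the tangent space of $X$ at $p$. If $p\in\mathbb A$, it consists of the functionals
$$
F\mapsto cF(p)+\partial_vF(p),\qquad (c,v)\in\C\times\mathbb A.
$$
\end{Notation}

\begin{Definition}
Let $w_h$ be the dimension of $\T_{p_1}+\dots+\T_{p_h}$ for general $p_1,\dots,p_h\in X$, with $w_0=0$. We call $X$ \emph{$h$-independent} if this sum is direct, that is, if $w_h=hD$.
\end{Definition}

Terracini's lemma \cite{Te11} states that $\dim\Sec_h(X)=w_h-1$. So an $h$-independent variety is not $h'$-defective for any $h'\leq h$. By semicontinuity of rank, $X$ is $h$-independent as soon as the sum is direct for one choice of the points.

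\begin{Proposition}[\cite{Ad88}, \cite{BC23}]\label{count}
If $\dim W>(h-1)D+\binom D2$, then $X$ is $h$-independent.
\end{Proposition}

\begin{proof}
Set $\delta_j=w_{j+1}-w_j$. Then $\delta_0=D$, and $\sum_j\delta_j=\dim W$ because $X$ is non-degenerate. Fix $j\geq1$ and general points $q,p_1,\dots,p_{2j}\in X$. For $I\subset\{1,\dots,2j\}$, the space
$$
K_I=\T_q\cap\sum_{i\in I}\T_{p_i}
$$
has dimension $D-\delta_{|I|}$. It grows with $I$, so the sequence $\delta_0,\delta_1,\dots$ is non-increasing.

We claim that $\delta_{j+1}=\delta_j<D$ forces $\delta_j=0$. Indeed, in this case $K_I=K_J\neq0$ whenever $I\subset J$, $|I|=j$ and $|J|=j+1$. Exchanging one index at a time, we get
$$
K_{\{1,\dots,j\}}=K_{\{j+1,\dots,2j\}}.
$$
Now keep $q,p_1,\dots,p_j$ fixed and let the other points vary. We find a fixed nonzero vector that lies in $\T_{y_1}+\dots+\T_{y_j}$ for general $(y_1,\dots,y_j)\in X^j$. The vectors with this property form a linear subspace, since two dense open sets meet in a dense open set. This subspace is $G$-invariant, so it is all of $W$. Applying the property to a basis of $W$ gives $w_j=\dim W$, and the claim follows.

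If $X$ is not $h$-independent, then $\delta_{h-1}\leq D-1$. By the claim, from this term on the sequence decreases strictly until it vanishes. Therefore
\[
\dim W\leq(h-1)D+(D-1)+(D-2)+\dots+1=(h-1)D+\binom D2.\qedhere
\]
\end{proof}

\section{Diagonal specializations}\label{diag}

We now show that independence passes from a diagonal to the whole product. The case $k=1$ below, in which $Y$ is a Veronese variety, is the main one. We will need $k=2$ only once.

\begin{Proposition}\label{diagonal}
Let $X$ be as in Notation~\ref{notation}, with $d\geq2$. For $1\leq k\leq r$, let $Y$ be the Segre-Veronese embedding of $(\P^n)^k$ of multidegree $(d_1,\dots,d_{k-1},d_k+\dots+d_r)$. If $Y$ is $h$-independent and $h\leq\binom{n+d-2}{n}$, then $X$ is $h$-independent.
\end{Proposition}

\begin{proof}
Let $L\cong(\C^n)^k$ be the subspace of $\mathbb A$ where the linear forms
\begin{equation}\label{equations}
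x_{i,a}\quad(a>n),\qquad\qquad x_{i,a}-x_{k,a}\quad(i>k,\ a\leq n)
\end{equation}
vanish. Restriction to $L$ maps $R_{\pmb d}$ onto the space of polynomials that embeds $Y$, as one sees on monomials. Choose general points $p_1,\dots,p_h\in L$, and suppose that $(c_j,v_j)\in\C\times\mathbb A$ satisfy
\begin{equation}\label{relation}
\sum_{j=1}^h\big(c_jF(p_j)+\partial_{v_j}F(p_j)\big)=0\qquad\text{for all }F\in R_{\pmb d}.
\end{equation}
We must show that all the $c_j$ and $v_j$ vanish.

Let $\ell$ be one of the forms \eqref{equations}. It involves at most two groups of variables. Lowering the corresponding entries of $\pmb d$ by one gives a multidegree $\pmb e$ with $\ell R_{\pmb e}\subset R_{\pmb d}$ and $\sum e_i\geq d-2$. On the small diagonal $\C^n\subset L$, the space $R_{\pmb e}$ restricts onto the polynomials of degree at most $\sum e_i$. Hence
$$
\dim\big(R_{\pmb e}|_L\big)\geq\binom{n+d-2}{n}\geq h.
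$$
Since the points are general in $L$, for each $j$ there is $Q_j\in R_{\pmb e}$ which equals $1$ at $p_j$ and vanishes at the other points. As $\ell$ vanishes at all the points, substituting $F=\ell Q_j$ in \eqref{relation} gives $\ell(v_j)=0$.

This holds for every $\ell$, so every $v_j$ lies in $L$. Then \eqref{relation} depends only on $F|_L$, and is a relation among the tangent spaces of $Y$ at $h$ general points. It is trivial by hypothesis.
\end{proof}

\section{Non-secant defectivity of Segre-Veronese varieties}\label{mainsec}

The two propositions combine into a bound that involves only $n=n_1$ and $d$.

\begin{Theorem}\label{general}
Let $d\geq2$, and suppose that
\begin{equation}\label{conditions}
\text{\rm(a)}\quad h\leq\binom{n+d-2}{n},\qquad\qquad
\text{\rm(b)}\quad (h-1)(n+1)+\binom{n+1}{2}<\binom{n+d}{n}.
\end{equation}
Then $\SV$ is $h$-independent. In particular, it is not $h$-defective.
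\end{Theorem}

\begin{proof}
By (b) and Proposition~\ref{count}, the Veronese embedding of $\P^n$ of degree $d$ is $h$-independent. By (a), Proposition~\ref{diagonal} applies with $k=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Lemmas~\ref{lemmaA} and~\ref{lemmaB} below show that $h=H(n,d)$ always satisfies (a), and that it satisfies (b) unless $(n,d)$ is $(2,5)$ or $(2,9)$. So Theorem~\ref{general} leaves only these two cases.

Let $(n,d)=(2,5)$, so that $H=7$. Take four general points of $\P^2$, the six lines joining them, and the three further points where these lines meet. Each line contains three of the seven points. By B\'ezout's theorem, a quintic singular at all seven would contain the six lines, which is impossible. So the seven tangent spaces to the quintic Veronese surface span its $21$-dimensional space $W$, and their sum is direct. We conclude by Proposition~\ref{diagonal} with $k=1$.

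Let $(n,d)=(2,9)$, so that $H=19$. If $r\geq2$, we use Proposition~\ref{diagonal} with $k=2$. Here $Y$ is $\P^2\times\P^2$ in bidegree $(d_1,9-d_1)$, and its space $W$ has dimension $135$, $216$, $280$ or $315$. This exceeds $18\cdot5+\binom52=100$, so $Y$ is $19$-independent by Proposition~\ref{count}. If $r=1$, then $\dim W=55>17\cdot3+\binom32$, so $X$ is $18$-independent and $w_{18}=54$. A general point of $X$ lies outside any given hyperplane. Hence $w_{19}=55$, and $\Sec_{19}(X)$ is the whole of $\P^{54}$.
\end{proof}

\begin{Remark}
For fixed $d\geq3$ and large $n$, the bound of Theorem~\ref{general} is $\binom{n+d-2}{n}\sim n^{d-2}/(d-2)!$, whereas $H(n,d)\sim n^{\lfloor\log_2(d-1)\rfloor}$. The table compares the two bounds for $n=10$.
\begin{center}
\medskip
\begin{tabular}{|l|c|c|c|c|}
\hline
$d$ & $3$ & $5$ & $7$ & $9$\\
\hline
Theorem~\ref{main} & $11$ & $111$ & $121$ & $1211$\\
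\hline
Theorem~\ref{general} & $11$ & $268$ & $1763$ & $8393$\\
\hline
\end{tabular}
\medskip
\end{center}
When the factors are large and of comparable dimensions, \cite{BC23} gives more. The feature of Theorem~\ref{general} is that it is uniform in $n_2,\dots,n_r$.
\end{Remark}

\begin{Remark}\label{misprint}
In Theorem~\ref{main} one cannot replace ``$h$-defective'' by ``$(h+1)$-defective''. For $SV^{(1,1)}_{(2,2)}\subset\P^8$ we have $H(1,4)=2$. The square of a form of bidegree $(1,1)$ through three general points is singular at all of them. So $w_3<9$, and this surface is $3$-defective, as is also recalled in \cite[Remark 4.10]{AMR19}.
\end{Remark}

\section{Numerical estimates}\label{numerics}

It remains to check \eqref{conditions} for $h=H(n,d)$. We keep the expansion \eqref{binary} and set $\lambda=\lambda_1$, so that $2^\lambda+1\leq d\leq2^{\lambda+1}$.

\begin{Lemma}\label{lemmaA}
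For $n\geq1$ and $d\geq3$ we have $H(n,d)\leq\binom{n+d-2}{n}$.
\end{Lemma}

\begin{proof}
Summing a geometric series gives $H(n,d)\leq(n+1)^\lambda$. By uniqueness of binary expansions, the $(n+1)^\lambda$ monomials
$$
y_{a_1}\,y_{a_2}^{2}\,y_{a_3}^4\cdots y_{a_\lambda}^{2^{\lambda-1}},\qquad a_1,\dots,a_\lambda\in\{0,\dots,n\},
$$
in the variables $y_0,\dots,y_n$ are distinct. Their degree is $2^\lambda-1\leq d-2$, so their number is at most $\binom{n+d-2}{n}$.
\end{proof}

\begin{Lemma}\label{lemmaB}
Let $n\geq1$ and $d\geq3$, with $(n,d)\neq(2,5),(2,9)$. Then $h=H(n,d)$ satisfies condition {\rm(b)} of \eqref{conditions}, that is,
\begin{equation}\label{ineq}
n(n+1)\Big(\frac12+\sum_{i=1}^s(n+1)^{\lambda_i-1}\Big)<\binom{n+d}{n}.
\end{equation}
\end{Lemma}

\begin{proof}
For $n=1$ the left side is $d-\epsilon$ and the right side is $d+1$.

For $n=2$ the inequality can be rewritten as $4\sum_i3^{\lambda_i}<(d-1)(d+4)$. Since $\sum_i3^{\lambda_i}\leq(3/2)^\lambda(d-1)$, it is enough to have
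$$
4(3/2)^\lambda<d+4.
$$
For $\lambda\geq5$ the left side is less than $2^\lambda$. For $\lambda=1,2,3,4$ it equals $6$, $9$, $13.5$, $20.25$, while $d$ is at least $3$, $5$, $9$, $17$. So only $d=5$ and $d=9$ are excluded. For these two degrees and $n=3$, inequality \eqref{ineq} reads $54<56$ and $198<220$.

It now suffices to show that, for $n\geq2$, \eqref{ineq} persists when $n$ is replaced by $n+1$. Set $t=1/(n+1)\leq1/3$. The right side is multiplied by $1+dt$, and the left side by at most
$$
\frac{n+2}{n}(1+t)^{\lambda-1}\leq(1+3t)(1+t)^{\lambda-1}\leq1+(2^\lambda+1)t\leq1+dt.
$$
The middle inequality follows by induction on $\lambda$, because $(1+at)(1+t)\leq1+(2a-1)t$ whenever $a\geq3$ and $0\leq t\leq1/3$.
\end{proof}

\end{document}
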